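# The unification type of every problem in Łukasiewicz logic and in the probability logic FP(Ł,Ł)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Flaminio and Ugolini proved that unification in FP(Ł,Ł) is nullary by exhibiting one nullary problem. We determine the type of every unification problem, both in FP(Ł,Ł) and in Łukasiewicz logic. Each problem determines finitely many polyhedra, its cores. A solvable problem is unitary or finitary if all its cores are contractible, and nullary otherwise. Hence no problem is infinitary, and the existence of a most general unifier is undecidable. We also classify all problems when unifiers may use only one variable. The worst type is then infinitary, which answers a question of Abbadini and Spada.

## 1. Introduction

### Previous results

Marra and Spada [MS] proved that Łukasiewicz logic Ł has nullary unification type. Their witness is $x\vee\neg x\vee y\vee\neg y=\top$. Its solution set is the boundary of a square, and their proof uses the universal cover of the circle. They also showed that problems in one variable are at worst finitary.

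Flaminio and Ugolini [FU, §6.3] adapted this example to prove that probabilistic unification in FP(Ł,Ł) is nullary.

Abbadini and Spada [AS] proved that the same example stays nullary in Ł when unifiers may use at most $n$ variables, for every $n\ge2$. They left open the type of Ł for $n=1$ and problems in two or more variables.

The *images* of unifiers are understood through work of Jeřábek [J1, J2] and Cabrer [C1]. Cabrer and Metcalfe [CMe] deduced that Ł is finitary for the "exact" order, which compares only these images. Cabrer [C2] characterised the finitely generated projective MV-algebras, which gives a sufficient condition for a most general unifier to exist. To my knowledge, no classification of arbitrary problems under the usual generality order was known.

### Definitions

Write $I=[0,1]$. A *rational polyhedron* is a finite union of simplices with rational vertices. A *ℤ-map* on it is a continuous map with finitely many affine pieces, all with integer coefficients. A *lattice point* is a point of $\mathbb Z^m$.

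For a rational polyhedron $X\subseteq I^m$, let $U_n(X)$ be the set of ℤ-maps $I^n\to X$, and let $U(X)=\bigcup_{n\ge1}U_n(X)$. Write $f\preceq g$ if $f=g\circ h$ for some ℤ-map $h$ between cubes.

Every unification problem of Ł or FP(Ł,Ł) has a polyhedron $X$ such that, up to equivalence, $U(X)$ is its preorder of unifiers and $U_n(X)$ is its preorder of unifiers in at most $n$ variables (Lemma 1). In FP(Ł,Ł) the "variables" are the atomic modal formulas, as in [FU].

A nonempty preorder is *nullary* if some element lies below no maximal element. Otherwise it is *unitary*, *finitary* or *infinitary* according as the number of equivalence classes of maximal elements is one, finite and greater than one, or infinite.

Following Jeřábek, call a rational simplex *anchored* if its affine hull contains a lattice point. Let $A(X)$ be the union of all anchored simplices contained in $X$. A **core** of $X$ is a connected component of $A(X)$ that contains a lattice point. There are finitely many cores, and the problem is solvable exactly when there is at least one (Lemma 2).

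Call a core a **segment** if it is ℤ-homeomorphic to $[0,b]$ for a rational $b\in[0,1]$. Here a ℤ-homeomorphism is a ℤ-map whose inverse is a ℤ-map.

### New results

Let $X$ be the polyhedron of a solvable problem of Ł or FP(Ł,Ł).

**Theorem A.** *If all cores of $X$ are contractible, then every element of $U(X)$ lies below a maximal one, and there is exactly one class of maximal elements for each core. If some core is not contractible, then $U(X)$ is nullary. More precisely, the unifiers with image in that core include no maximal element and contain a cofinal chain of order type $\omega$.*

*Thus a most general unifier exists if and only if there is exactly one core and it is contractible. No problem is infinitary.*

**Theorem B.** *Every element of $U_1(X)$ lies below a maximal element of $U_1(X)$. If all cores are segments, there is exactly one class of maximal elements for each core. Otherwise $U_1(X)$ is infinitary.*

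*Thus, for every $m\ge2$, both logics have infinitary type when problems have at most $m$ variables and unifiers have at most one.*

**Theorem C.** *In both logics it is undecidable whether a solvable problem in 11 variables has a most general unifier. It is also undecidable whether such a problem is nullary.*

**Examples.** Consider the identity $\bigvee_{i\le m}\bigl(P(\varphi_i)\vee\neg P(\varphi_i)\bigr)=\top$, with $m\ge2$.

If the events $\varphi_i$ are distinct variables, the only core is the sphere $\partial I^m$, so the problem is nullary. The case $m=2$ is the theorem of [FU]. For $m\ge3$ the core is simply connected, so covering spaces give no information.

If $m=2$ and the events are $x\vee y$ and $x\oplus y$, the coherent books form the triangle with vertices $(0,0),(1,1),(\frac12,1)$ [FU, Example 3.3]. The cores are $\{(0,0)\}$ and $[\frac12,1]\times\{1\}$. The same identity is now finitary, with two maximal unifiers.

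The main step for Theorem A is to show that a most general unifier forces the loop space of the core to have finite-dimensional homology. The proof of Theorem B is arithmetical. We do not classify individual problems under a finite bound $n\ge2$.

## 2. Preliminaries

For a rational point $v$, let $\operatorname{den}v$ be the least common denominator of its coordinates, and put $\tilde v=(\operatorname{den}v)(v,1)$. Every ℤ-map $f$ satisfies $\operatorname{den}f(v)\mid\operatorname{den}v$. A rational simplex in $\mathbb R^m$ is *regular* if the vectors $\tilde v$ of its vertices extend to a basis of $\mathbb Z^{m+1}$.

We use the following facts. For the first two see [M, Chapters 2–3] or [AS, §3].

**(F1)** Every rational polyhedron has a regular triangulation in which finitely many prescribed rational subpolyhedra are subcomplexes.

**(F2)** Assign to each vertex $v$ of a regular triangulation a rational point whose denominator divides $\operatorname{den}v$. The simplexwise affine extension is a ℤ-map.

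**(F3)** A ℤ-map from a rational polyhedron $B\subseteq I^n$ to $I^N$ extends to a ℤ-map $I^n\to I^N$. (Apply (F1) to its domains of linearity, send the vertices outside $B$ to $0$, and use (F2).)

**(F4)** (Cabrer [C2], main theorem; the collapsible case is in [CMu].) Let $Q\subseteq I^N$ be a contractible rational polyhedron containing a lattice point. Suppose that $Q$ has a regular triangulation in which the vertex denominators of each maximal simplex have greatest common divisor 1. Then there is a *ℤ-retraction* $I^N\to Q$, that is, a ℤ-map fixing $Q$ pointwise.

By McNaughton's theorem, ℤ-maps between cubes are exactly the maps defined by tuples of Łukasiewicz terms. So for a problem of Ł with solution set $X\subseteq I^m$, the unifiers are described by $U(X)$ and $U_n(X)$; see [AS, §3]. Every rational polyhedron in $I^m$ is such a solution set.

Now consider FP(Ł,Ł). For a list of events $E=(\varphi_1,\dots,\varphi_m)$, let $\mathscr C_E\subseteq I^m$ be the rational polytope of coherent books on $E$. We need two results of [FU]:

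- Two modal formulas over $E$ are provably equivalent if and only if their outer terms agree on $\mathscr C_E$ (Corollary 3.5).
- There is a ℤ-retraction $I^m\to\mathscr C_E$ (Theorem 5.3).

A problem is a finite set of identities $t_i=u_i$ between terms in $P(\varphi_1),\dots,P(\varphi_m)$. A *probabilistic substitution* replaces these atoms by modal formulas and preserves provable equivalence. It is a *unifier* if it makes the identities provable. Unifiers are compared by composition with probabilistic substitutions, modulo provable equivalence. The polyhedron of the problem is
$$X=\{x\in\mathscr C_E: t_i(x)=u_i(x)\text{ for all }i\}.$$

**Lemma 1.** *Up to equivalence, the preorder of probabilistic unifiers is $U(X)$. The unifiers using at most $n$ atomic modal formulas correspond to $U_n(X)$.*

*Proof.* Let $\sigma$ send the atoms over $E$ to modal formulas over a list $T$ of $k$ events. Its outer terms define a ℤ-map $s:\mathscr C_T\to I^m$. By (F3), every such ℤ-map arises in this way.

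If $s(\mathscr C_T)\subseteq\mathscr C_E$, then $\sigma$ preserves provable equivalence. For the converse, apply $\sigma$ to the equivalence $\chi\leftrightarrow\top$, where the term $\chi$ takes the value 1 exactly on $\mathscr C_E$. Hence $\sigma$ is a unifier if and only if $s(\mathscr C_T)\subseteq X$. Likewise, $\sigma'$ is more general than $\sigma$ if and only if $s=s'\circ d$ for a ℤ-map $d:\mathscr C_T\to\mathscr C_{T'}$.

If $\rho:I^k\to\mathscr C_T$ is a ℤ-retraction, then $s$ and $s\circ\rho$ factor through each other. Also, $I^k$ is itself the coherent set of $k$ distinct variables. Finally, dummy variables do not change the class of a unifier. ∎

The next lemma is essentially Jeřábek's decomposition [J1, J2].

**Lemma 2.**

1. *For every rational triangulation $\Delta$ of $X$, the set $A(X)$ is the union of the anchored simplices of $\Delta$. So there are finitely many cores, and they are rational polyhedra.*
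2. *In a regular triangulation of a core, each maximal simplex is anchored and its vertex denominators have greatest common divisor 1.*
3. *$U(X)$ is the disjoint union of the nonempty sets $U(K)$, for $K$ a core, and elements of different parts are incomparable. The same holds for $U_n$.*

*Proof.* (1) Let $S\subseteq X$ be anchored. The sets $S\cap T$ with $T\in\Delta$ and $\dim(S\cap T)=\dim S$ have a union that is closed and dense in $S$, so they cover $S$. Each such $T$ is anchored, since $\operatorname{aff}T\supseteq\operatorname{aff}S$.

(2) A core $K$ satisfies $A(K)=K$, so its maximal simplices are anchored by (1). Let $z$ be a lattice point in the affine hull of a regular simplex with vertices $v_i$. By regularity, $(z,1)$ is an integer combination of the $\tilde v_i$. The last coordinate gives the claim.

(3) Let $f\in U_n(X)$. Cover $I^n$ by rational $n$-simplices on which $f$ is affine. The image of each is a rational polytope whose affine hull is the image of $\mathbb R^n$ under an integer affine map. This polytope is therefore a union of anchored simplices. So $f(I^n)$ is a connected subset of $A(X)$ containing the lattice point $f(0)$, and it lies in a single core.

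If $f\preceq g$, the image of $f$ is contained in that of $g$. Constant maps to lattice points show that each part is nonempty. ∎

It remains to study $U(K)$ and $U_1(K)$ for a single core $K\subseteq I^m$.

## 3. Constructing unifiers

The first lemma turns simplicial maps into unifiers. It uses the weighted realisation of simplicial complexes from [CMu, C1].

**Lemma 3.** *Let $\Delta$ be a regular triangulation of $K$ and let $D$ be a finite contractible simplicial complex. Let $\phi:D\to\Delta$ be a simplicial map sending some vertex to a lattice point. Then $\phi=u\circ j$ for a ℤ-map $u:I^N\to K$ and a continuous map $j:D\to I^N$. Moreover, for each vertex $x$ of $D$, the point $j(x)$ is rational and $\operatorname{den}j(x)=\operatorname{den}\phi(x)$.*

*Proof.* For each maximal simplex $S$ of $D$, choose a maximal simplex $T_S\supseteq\phi(S)$ of $\Delta$, and take a fresh copy $V_S$ of its vertex set. Let $D'$ be the complex whose maximal simplices are the sets $S\cup V_S$. Extend $\phi$ to a simplicial map on $D'$ by sending each copied vertex to its original.

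The simplex $S\cup V_S$ meets the other maximal simplices only inside its face $S$. Hence $D'$ deformation retracts onto $D$ and is contractible.

Let $x_1,\dots,x_N$ be the vertices of $D'$ and put $d_i=\operatorname{den}\phi(x_i)$. Realise $D'$ as a polyhedron $Q\subseteq I^N$ by placing $x_i$ at $\varepsilon_i/d_i$, where $\varepsilon_i$ is the $i$-th standard basis vector. The vectors $(\varepsilon_i,d_i)$ and $(0,1)$ form a basis of $\mathbb Z^{N+1}$, so this triangulation is regular.

Some $d_i$ equals 1, so $Q$ contains a lattice point. By Lemma 2(2), the denominators in each maximal simplex have greatest common divisor 1. Thus (F4) gives a ℤ-retraction $\rho:I^N\to Q$. By (F2), $\phi:Q\to K$ is a ℤ-map. Take $u=\phi\circ\rho$, and let $j$ be the inclusion. ∎

**Lemma 4.** *Every ℤ-map $f$ from a rational polyhedron $B\subseteq I$ to $K$ extends to a ℤ-map $I\to K$.*

*Proof.* If $0$ or $1$ is missing from $B$, add it and send it to a lattice point of $K$. It remains to fill each of the finitely many gaps $(a,c)$ of $B$.

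Choose a regular triangulation of $K$ having $f(a)$, $f(c)$ and a lattice point among its vertices. Since $K$ is connected, some walk along edges visits all three. This walk is a simplicial map from a path graph. Lemma 3 gives $u:I^N\to K$ and preimages $z_a,z_c$ of $f(a),f(c)$ whose denominators divide $\operatorname{den}a$ and $\operatorname{den}c$, respectively.

By (F2) and (F3), some ℤ-map $h:I\to I^N$ has $h(a)=z_a$ and $h(c)=z_c$. Use $u\circ h$ on $[a,c]$. ∎

**Lemma 5.** *$U(K)$ is upward directed.*

*Proof.* Let $f:I^k\to K$ and $g:I^l\to K$ be ℤ-maps. Lemma 4 gives a ℤ-map $p:I\to K$ with $p(0)=f(0)$ and $p(1)=g(0)$. Write $x\wedge c$ for the coordinatewise minimum of a vector $x$ and a number $c$. Define $u:I^k\times I\times I^l\to K$ by
$$u(x,t,y)=\begin{cases}f(x\wedge(1-3t))&0\le t\le 1/3,\\ p(3t-1)&1/3\le t\le2/3,\\ g(y\wedge(3t-2))&2/3\le t\le1.\end{cases}$$
The cases agree at $t=1/3$ and $t=2/3$, so $u$ is a ℤ-map. We have $f(x)=u(x,0,0)$ and $g(y)=u(0,1,y)$. ∎

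## 4. Proof of Theorem A

Fix a lattice point $v\in K$. Let $\Omega K$ be the space of continuous loops at $v$, with the compact-open topology.

**Proposition 6.** *If $U(K)$ has a greatest element, then $\bigoplus_qH_q(\Omega K;\mathbb F)$ is finite-dimensional for every field $\mathbb F$.*

*Proof.* Let $f:I^n\to K$ be greatest. The fibre $F=f^{-1}(v)$ is a compact polyhedron. Define
$$\lambda:F\times F\to\Omega K,\qquad\lambda(x,x')(t)=f((1-t)x+tx').$$
We claim that every continuous map $\gamma:Y\to\Omega K$ from a nonempty finite simplicial complex factors through $\lambda$ up to homotopy.

Let $D=(Y\times I)/(Y\times\{0\})$ be the cone on $Y$. Let $D_0$ consist of the apex and the base $Y\times\{1\}$. The formula $\Gamma(y,t)=\gamma(y)(t)$ defines a continuous map $D\to K$ with $\Gamma(D_0)=\{v\}$.

Choose a regular triangulation $\Delta$ of $K$ with $v$ as a vertex. After subdividing $D$, take a simplicial approximation $\phi:D\to\Delta$ of $\Gamma$. For every $z\in D$, the point $\phi(z)$ lies in the smallest simplex containing $\Gamma(z)$. Hence $\phi(D_0)=\{v\}$, and the straight-line homotopy from $\Gamma$ to $\phi$ stays in $K$ and is constant on $D_0$.

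The cone is contractible, so Lemma 3 gives $\phi=u\circ j$ with $u\in U(K)$. Since $f$ is greatest, $u=f\circ h$ for some $h$. Thus $\phi=f\circ\psi$ for the continuous map $\psi=h\circ j:D\to I^n$, and $\psi(D_0)\subseteq F$.

Let $x_0$ be the image of the apex under $\psi$. Since $I^n$ is convex, $\psi$ is homotopic relative to $D_0$ to
$$(y,t)\mapsto(1-t)x_0+t\,\psi(y,1).$$
Composing with $f$ shows that $\gamma$ is homotopic to $y\mapsto\lambda(x_0,\psi(y,1))$. This proves the claim.

Every singular homology class is the image of a class on some finite simplicial complex. Therefore
$$\lambda_*:H_*(F\times F;\mathbb F)\to H_*(\Omega K;\mathbb F)$$
is onto. Its domain is finite-dimensional. ∎

The next lemma is classical and goes back to Serre [S]. We include the argument.

**Lemma 7.** *Let $K$ be a connected compact polyhedron. If $\bigoplus_qH_q(\Omega K;\mathbb F)$ is finite-dimensional for every field $\mathbb F$, then $K$ is contractible.*

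*Proof.* The case $q=0$ shows that $\pi_1K$ is finite. So the universal cover $\tilde K$ is a finite complex. Its loop space is a component of $\Omega K$, and thus has finite-dimensional homology.

The Serre spectral sequence of the path fibration over $\tilde K$ has
$$E^2_{p,q}=H_p(\tilde K;\mathbb F)\otimes H_q(\Omega\tilde K;\mathbb F)$$
and converges to the homology of a point. Let $p$ and $q$ be the largest degrees in which the respective factors are nonzero. No nonzero differential enters or leaves position $(p,q)$. Hence $E^\infty_{p,q}\ne0$, which forces $p=q=0$.

So $\tilde K$ is acyclic over every field. Its integral homology is finitely generated, so it is acyclic over $\mathbb Z$. By the Hurewicz and Whitehead theorems it is contractible. Finally, $1=\chi(\tilde K)=|\pi_1K|\,\chi(K)$ shows that $\pi_1K$ is trivial, so $K=\tilde K$. ∎

*Proof of Theorem A.* Let $K$ be a core.

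If $K$ is contractible, (F4) and Lemma 2(2) give a ℤ-retraction $\rho:I^m\to K$. Every $f\in U(K)$ satisfies $f=\rho\circ f$, so $\rho$ is greatest in $U(K)$.

If $K$ is not contractible, then $U(K)$ has no greatest element, by Proposition 6 and Lemma 7. In a directed preorder every maximal element is greatest, so by Lemma 5 there is no maximal element. Enumerate the countable set $U(K)$ as $f_0,f_1,\dots$. Put $g_0=f_0$, and choose $g_{i+1}$ strictly above both $g_i$ and $f_{i+1}$. This is a cofinal chain of order type $\omega$.

Lemma 2(3) now gives the theorem. ∎

## 5. Proof of Theorem C

By a theorem of Novikov, it is undecidable whether a finite simplicial complex of dimension at most 5 is contractible; see [VKF, §10] and [T, Appendix]. Connectedness is decidable, so we may restrict to connected complexes.

Given such a complex $Y$, place its vertices at distinct rational points of the moment curve $(t,t^2,\dots,t^{11})$, $t\in I$, with one vertex at the origin. Any twelve points of this curve are affinely independent, so this embeds $Y$ in $I^{11}$.

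Compute a rational triangulation of $I^{11}$ in which $Y$ is a union of simplices, and subdivide it barycentrically twice. Let $X$ be the union of the closed simplices that meet $Y$. This derived neighbourhood deformation retracts onto $Y$ [RS, Chapter 3]. It is a connected union of 11-simplices and contains the origin. Hence $X$ is its own unique core.

Compute a term $\chi$ that takes the value 1 exactly on $X$. One can do this by enumerating terms, since equality of rational polyhedra is decidable. The problems
$$\chi(x_1,\dots,x_{11})=\top\qquad\text{and}\qquad\chi(P(x_1),\dots,P(x_{11}))=\top$$
both have polyhedron $X$. By Theorem A they are unitary if $Y$ is contractible, and nullary otherwise. ∎

## 6. Proof of Theorem B

In this section a *path* is an element of $U_1(K)$.

### 6.1 Slopes and turns

For a ℤ-map $f$ on an interval, let $\operatorname{Lip}f$ be the largest $\ell^\infty$-norm of the derivative of an affine piece.

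**Lemma 8.**

1. *For each $L$, only finitely many paths $f$ satisfy $\operatorname{Lip}f\le L$.*
2. *Let $f=g\circ h$, where $g$ is a path and $h:I\to I$ is a ℤ-map. For every rational interval $J\subseteq I$ on which $h$ is not constant, $\operatorname{Lip}(g|_{h(J)})\le\operatorname{Lip}(f|_J)$.*

*Proof.* (1) Each piece $x\mapsto xa+c$ has integer vectors $a,c$ with $\|a\|_\infty\le L$ and $\|c\|_\infty\le L+1$. So there are finitely many possible pieces. Two distinct pieces agree in at most one point, so there are finitely many possible break points.

(2) Let $g$ be affine on an open interval $O\subseteq h(J)$. Some nonconstant piece of $h|_J$ maps an open interval into $O$. There the derivative of $f$ is a nonzero integer multiple of the derivative of $g$ on $O$. ∎

Let $w\in K$ be rational. A *direction* at $w$ is a primitive vector $e\in\mathbb Z^m$ such that $w+te\in K$ for all small $t>0$ and the line $w+\mathbb Re$ contains a lattice point.

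Since $e$ is primitive, there is a unique $\theta(e)\in\mathbb R/\mathbb Z$ with $w-\theta(e)e\in\mathbb Z^m$. Its order in $\mathbb R/\mathbb Z$ is $\operatorname{den}w$. For an integer $\alpha$,
$$s\mapsto w+\alpha(s-x)e\ \text{ has integer coefficients}\iff \alpha x\equiv\theta(e)\pmod 1.\tag{1}$$

A *turn* at $w$ is a pair $\{e_1,e_2\}$ of distinct directions at $w$. It is *smooth* if $\theta(e_1)=-\theta(e_2)\neq0$, and *rough* otherwise.

A path $f$ *makes this turn at* $x\in(0,1)$ if, for one ordering of the pair and all small $t\ge0$,
$$f(x-t)=w+\alpha te_1,\qquad f(x+t)=w+\beta te_2,$$
where $\alpha,\beta$ are positive integers, called the *speeds*.

**Lemma 9.**

1. *If a path makes a turn at $x$ with both speeds 1, then $\{\theta(e_1),\theta(e_2)\}=\{x,-x\}$ modulo 1. In particular, the turn is smooth.*
2. *If $f=g\circ h$ as in Lemma 8 and $f$ makes a turn at $x$, then $g$ makes the same turn at $h(x)$. The speeds of $g$ divide the corresponding speeds of $f$.*
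3. *Given finitely many turns and a number $L$, some path makes all these turns with speeds whose prime factors all exceed $L$.*

*Proof.* Part 1 follows from equation (1), since $0<x<1$.

For part 2, write $h(x\pm t)=h(x)+c_\pm t$ for small $t\ge0$. The integers $c_\pm$ are nonzero. If they had the same sign, $e_1$ and $e_2$ would be positive multiples of one vector, and hence equal. So the signs are opposite, $h(x)\in(0,1)$, and $g$ makes the turn at $h(x)$. The speeds of $f$ are those of $g$ multiplied by $|c_\pm|$.

For part 3, consider a turn $\{e_1,e_2\}$ at $w$. Choose $y\in(0,1]$ with $y\equiv-\theta(e_1)$. Both $y$ and $\theta(e_2)$ have order $\operatorname{den}w$ in $\mathbb R/\mathbb Z$. By Dirichlet's theorem there is therefore a prime $r>L$ with $ry\equiv\theta(e_2)$. By (1), the formulas
$$\kappa(y-t)=w+te_1,\qquad\kappa(y+t)=w+rte_2$$
define a ℤ-map from a small interval around $y$ into $K$.

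For a prime $N>L$, the map $x\mapsto\kappa(Nx)$ makes the turn at $y/N$ with speeds $N$ and $Nr$. Choose the primes $N$ for the different turns so that the points $y/N$ are distinct. Restrict these maps to small disjoint rational intervals and apply Lemma 4. ∎

### 6.2 Cores that are not segments

For an arc or a point $C\subseteq K$ with endpoint $w$, an *exit* is a direction $e$ at $w$ such that $w+te\notin C$ for all small $t>0$.

**Lemma 10.** *Suppose that $K$ is not a segment, and let $v\in K$ be a lattice point. There are a rational $b\in[0,1]$ and a ℤ-homeomorphism $\gamma:[0,b]\to C\subseteq K$, with $\gamma(0)=v$ and with primitive derivative on each piece, as follows. For $w=\gamma(b)$, the set $C\setminus\{w\}$ is open in $K$, and either*

- *(i) there are at least two exits; or*
- *(ii) $b>0$, there is exactly one exit $e$, and the turn $\{e_0,e\}$ is rough, where $\gamma(b-t)=w+te_0$ for small $t\ge0$.*

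*Proof.* Take a regular triangulation $\Delta$ of $K$ in which all lattice points of $K$ are vertices. Start with $b=0$ and $C=\{v\}$. We extend $C$ one edge of $\Delta$ at a time until (i) or (ii) holds. Throughout, we maintain the other stated properties, and also that $\gamma((0,b))$ contains no lattice point.

Let $\mathcal S$ be the set of maximal simplices that contain $w$ and are not contained in $C$. If $\mathcal S$ were empty, $C$ would be open and closed in $K$, and $K=C$ would be a segment. So $\mathcal S\ne\emptyset$.

Let $S\in\mathcal S$, and let $p$ be a prime not dividing $\operatorname{den}w$. Since $S$ is anchored, the points whose denominator is a power of $p$ are dense in $\operatorname{aff}S$. Take such a point $z$ in the relative interior of $S$, and integers $k,l$ with $k\operatorname{den}w+l\operatorname{den}z=1$. Then
$$k(\operatorname{den}w)\,w+l(\operatorname{den}z)\,z$$
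is a lattice point on the line through $w$ and $z$. Thus some exit points into the relative interior of $S$, and infinitely many do if $\dim S\ge2$.

Suppose that neither (i) nor (ii) holds. Then $\mathcal S$ consists of a single edge $[w,w']$, with exit $e$. Moreover, either $b=0$ or $\{e_0,e\}$ is smooth. In the second case $\theta(e_0)\equiv-b$ by (1). So in both cases $\theta(e)\equiv b$, and $\gamma(b+t)=w+te$ extends $\gamma$ as a ℤ-map up to the rational parameter $b'$ at which it reaches $w'$.

We check the required properties.

- The open edge misses $C$, and $C\setminus\{w\}$ is open in $K$. So $w'\notin C$, and the extension is injective.
- Since $\mathcal S=\{[w,w']\}$, the set $C\cup[w,w')$ is open in $K$.
- On the new edge, $\gamma(s)=c+se$ with $c\in\mathbb Z^m$. Choose an integer linear form $\ell$ with $\ell(e)=1$. Then $s=\ell(\gamma(s)-c)$, so the inverse is a ℤ-map.
- If $b>0$, smoothness shows that $w$ is not a lattice point. So $\gamma((0,b'))$ contains no lattice point. Since ℤ-maps send integers to lattice points, $b'\le1$.

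The process stops because $\Delta$ is finite. ∎

**Proposition 11.** *If $K$ is not a segment, no finite set of paths is cofinal in $U_1(K)$.*

*Proof.* Suppose that $g_1,\dots,g_k$ are cofinal, and let $L=\max_i\operatorname{Lip}g_i$. Given finitely many turns, take a path $f$ as in Lemma 9(3), and take $i$ with $f\preceq g_i$. By Lemma 9(2), $g_i$ makes all these turns. Its speeds are at most $L$ and have no prime factor at most $L$, so they all equal 1.

By Lemma 9(1), every turn in $K$ is therefore smooth. This excludes case (ii) of Lemma 10. It also excludes case (i) with $b=0$, because every turn at a lattice point is rough.

So case (i) holds with $b>0$, and $w$ has three distinct directions $e_0,e_1,e_2$. Smoothness of the three turns gives $\theta(e_0)=\theta(e_1)=\theta(e_2)=\frac12$. Some $g_i$ makes both $\{e_0,e_1\}$ and $\{e_0,e_2\}$ with speeds 1. By Lemma 9(1) it makes both at $x=\frac12$, which is impossible. ∎

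### 6.3 Existence of maximal paths

**Proposition 12.** *If $K$ is not a segment, every path lies below a maximal element of $U_1(K)$.*

*Proof.* Call a path $f$ *rigid* if $h:I\to I$ is onto in every factorisation $f=g\circ h$ through a path $g$. By Lemma 8, a rigid path has only finitely many upper bounds, so it lies below a maximal element. It suffices to find a rigid path above each non-rigid path $f$.

Write $f=g\circ h$ with $h$ not onto. Since $h(0),h(1)\in\{0,1\}$, the intermediate value theorem gives $h(0)=h(1)$. After replacing $g(s)$ by $g(1-s)$ and $h$ by $1-h$ if necessary, we have $h(0)=h(1)=0$. Then $h(I)\subseteq[0,a_0]$ for a rational $a_0<1$. Every path that agrees with $g$ on $[0,a_0]$ lies above $f$.

*Construction.* Apply Lemma 10 to $v=g(0)$, obtaining $b,\gamma,C,w$. Choose a rational point $z\in K\setminus C$ and a rational $a\in(a_0,1)$ with $\operatorname{den}z\mid\operatorname{den}a$. By (F2) and Lemma 4, we may change $g$ on $(a_0,1]$ so that $g(a)=z$. Put
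$$L=\operatorname{Lip}g,\qquad x_1=\inf\{x:g(x)\notin C\}<a.$$
Since $C$ is closed and $C\setminus\{w\}$ is open, $g(x_1)=w$. By piecewise linearity, $g$ leaves $C$ immediately after $x_1$, along some exit $e_1$.

In case (i), choose an exit $e\ne e_1$. In case (ii), let $e=e_1$ be the unique exit. Since $\gamma$ is a ℤ-homeomorphism, $\operatorname{den}b=\operatorname{den}w$. So there is a prime $r>L$ with $rb\equiv\theta(e)$. Define
$$\kappa=\gamma\ \text{ on }[0,b],\qquad\kappa(b+t)=w+rte\ \text{ for }0\le t\le\delta,$$
where the rational $\delta>0$ is so small that $\kappa((b,b+\delta])\subseteq K\setminus C$. By (1), $\kappa$ is a ℤ-map.

Choose a prime $N>L$ with $(b+\delta)/N<1-a$. Lemma 4 gives a path $G$ with
$$G=g\ \text{ on }[0,a],\qquad G(1-x)=\kappa(Nx)\ \text{ for }0\le x\le(b+\delta)/N.$$
Then $f\preceq G$. Put $x_2=1-b/N$. The path $G$ maps $[0,x_1]$ and $[x_2,1]$ into $C$. It lies outside $C$ just to the right of $x_1$ and just to the left of $x_2$.

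*The path $G$ is rigid.* Suppose that $G=g_1\circ h_1$ with $h_1$ not onto. As before, we may assume $h_1(0)=h_1(1)=0$. Then $g_1(0)=v$. Put
$$y=\inf\{s:g_1(s)\notin C\},$$
so that $g_1([0,y])\subseteq C$.

The interval $h_1([0,x_1])$ contains $0$ and is mapped into $C$ by $g_1$. Hence $h_1\le y$ on $[0,x_1]$. Just to the right of $x_1$ we have $G\notin C$, so $h_1>y$ there. Thus $h_1(x_1)=y$.

The same argument from the other endpoint shows that $h_1(x_2)=y$, and that $h_1>y$ just to the left of $x_2$.

Consequently, the right derivative of $g_1$ at $y$ is a positive multiple of both $e_1$ and $e$. In case (i) this is a contradiction.

In case (ii), $g_1(y)=w\neq v$, so $y>0$. Thus $y$ lies in the interior of $h_1([0,a])$. By Lemma 8(2), both one-sided derivatives of $g_1$ at $y$ have norm at most $L$.

On the other hand, $G$ makes the turn $\{e_0,e\}$ at $x_2$ with speeds $N$ and $Nr$. By Lemma 9(2), $g_1$ makes this turn at $y$ with speeds dividing $N$ and $Nr$. Since $N$ and $r$ are primes greater than $L$, both speeds equal 1. By Lemma 9(1) the turn is smooth, contradicting (ii). ∎

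*Proof of Theorem B.* Suppose that $K$ is a segment, with ℤ-homeomorphism $\gamma:[0,b]\to K$. By (F4) there is a ℤ-retraction $\rho:I\to[0,b]$. Every path $f$ equals $(\gamma\circ\rho)\circ(\gamma^{-1}\circ f)$, so $\gamma\circ\rho$ is greatest in $U_1(K)$.

If $K$ is not a segment, the maximal elements of $U_1(K)$ are cofinal by Proposition 12. They form infinitely many classes by Proposition 11.

Lemma 2(3) now gives the classification. In particular, $U_1(X)$ is never nullary. The polyhedron $\partial I^2$ is its own core and is not a segment, so an infinitary problem exists already in two variables. ∎
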